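# All spherical quotients of the projective planes by connected groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atiyah and Berndt proved that $\mathbb OP^2/Sp(1)=S^{13}$, completing the series $\mathbb CP^2/O(1)=S^4$, $\mathbb HP^2/U(1)=S^7$. We determine all nontrivial, non-transitive compact connected isometry groups of these planes whose orbit space is a closed manifold, and show that this manifold is always a sphere. For the Cayley plane there are exactly seventeen such groups up to conjugacy. For example, two non-conjugate eight-dimensional groups give $\mathbb OP^2/SU(3)\cong S^8$ and $\mathbb OP^2/PSU(3)\cong S^8$.

## 1. Previous results and the main theorem

The identity $\mathbb CP^2/O(1)=S^4$ is the theorem of Arnold, Kuiper and Massey (see [Ar]). The identity $\mathbb HP^2/U(1)=S^7$ is due to Arnold [Ar] and Atiyah–Witten [AW]. Theorem A of Atiyah–Berndt [AB] proves both equivariantly and adds $\mathbb OP^2/Sp(1)=S^{13}$.

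Later, Ayzenberg [Ay] found $\mathbb HP^2/T^3\cong S^5$, and Ayzenberg–Gugnin [AG] found analogues for products of spheres. Seade–Verjovsky [SV] give a recent account of related geometry. Circle quotients of $\mathbb CP^2$ are classical [Fi].

For linear actions, manifold quotients have been studied for finite groups by Mikhailova and Lange [La], for tori by Styrt [St1] and Hughes–Swartz [HS], and for three-dimensional groups by Styrt [St2]. Gorodski–Kollross–Wilking [GKW] classified the representations of simple groups whose quotient has boundary.

To my knowledge, $S^{13}$ was the only recorded spherical quotient of the Cayley plane, and no classification was known for $\mathbb HP^2$ or $\mathbb OP^2$.

We use the standard subgroups $Spin(9)$, $Sp(1)\cdot Sp(3)$, $G_2\times SO(3)$ and $SU(3)_1\cdot SU(3)_2$ of $F_4$. Here $SU(3)_1\subset G_2$ and $SU(3)_2\subset Sp(3)$, and the subscripts are Dynkin indices. A subgroup of $Sp(3)$ with Lie algebra $\mathfrak{su}(2)$ is named by the dimensions of its irreducible summands on $\mathbb C^6$, for example $[4,2]$.

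**Theorem.** Let $P$ be $\mathbb CP^2$, $\mathbb HP^2$ or $\mathbb OP^2$. Let $H$ be a nontrivial, non-transitive, compact connected group of isometries of $P$. The following are equivalent.

1. $P/H$ is an integral homology manifold without boundary.
2. $P/H$ is homeomorphic to the sphere of dimension $\dim P-\dim H$.
3. $H$ is conjugate to a group in the lists below.

**The Cayley plane.** Groups 1–10 are connected subgroups of $Spin(9)$, described by their block-diagonal images in $SO(9)$. The group $SO(3)_{\rm irr}$ acts irreducibly on $\mathbb R^5$.

| No. | $H$ | indices of simple factors | $P/H$ |
|---|---|---|---|
| 1 | $SU(2)$ (Atiyah–Berndt) | 1 | $S^{13}$ |
| 2 | $SO(4)$ | 1, 1 | $S^{10}$ |
| 3 | $SO(4)\times SO(2)$ | 1, 1 | $S^9$ |
| 4 | $SO(4)\times SO(2)^2$ | 1, 1 | $S^8$ |
| 5 | $SO(4)\times SU(2)$ | 1, 1, 1 | $S^7$ |
| 6 | $SO(4)\times SO(3)_{\rm irr}$ | 1, 1, 10 | $S^7$ |
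| 7 | $U(2)\times SO(3)$ | 1, 2 | $S^9$ |
| 8 | $SO(3)^2$ | 2, 2 | $S^{10}$ |
| 9 | $SO(3)^3$ | 2, 2, 2 | $S^7$ |
| 10 | $PSU(3)\subset SO(8)$ | 3 | $S^8$ |
| 11 | $SO(4)\subset G_2$ | 1, 3 | $S^{10}$ |
| 12 | $SO(4)\times SO(3)\subset G_2\times SO(3)$ | 1, 3, 8 | $S^7$ |
| 13 | $SU(3)_2$ | 2 | $S^8$ |
| 14 | $\{\mathrm{diag}(z,z,z^{-2})\}\cdot SU(3)_2$ | 2 | $S^7$ |
| 15 | $T^2\cdot SU(3)_2$ | 2 | $S^6$ |
| 16 | $SU(2)\cdot SU(3)_2$ | 1, 2 | $S^5$ |
| 17 | $SO(3)\cdot SU(3)_2$ | 4, 2 | $S^5$ |

In 14–17 the first factor lies in $SU(3)_1$. The last two columns show that the seventeen groups are pairwise non-conjugate.

**The quaternionic plane.** $H$ is the image of one of the following subgroups of $Sp(3)$.

| $H$ | $P/H$ |
|---|---|
| $\{\mathrm{diag}(z,z,z)\}$, $\ \{\mathrm{diag}(z,z,w)\}$, $\ T^3$ | $S^7$, $S^6$, $S^5$ |
| $[2^2,1^2]$, $\ [3^2]$, $\ [4,2]$, $\ [6]$ | $S^5$ |
| $[3^2]\cdot U(1)$, $\ [4,1^2]\cdot U(1)$, $\ H_{p,q}$ | $S^4$ |

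Here $U(1)$ is a circle in the centralizer, unique up to conjugacy. For coprime $p,q\ge1$,
$$H_{p,q}=\{\,aR_{pt}\oplus e^{iqt}: a\in Sp(1),\ t\in\mathbb R\,\},$$
where $R_\theta$ is the real $2\times2$ rotation matrix.

**The complex plane.** $H$ is a circle $\{\mathrm{diag}(z^a,z^b,z^c)\}$ with $a,b,c$ distinct.

The new results are the completeness of the first two lists and all their entries other than the three credited above. Our identifications are homeomorphisms. We make no claim about smooth structures or disconnected groups.

## 2. Conventions and quoted results

All groups are compact, and "sphere" means topological sphere. For a representation $V$ of $K$, let $V'=(V^K)^\perp$, and call $\Lambda(V)=S(V')/K$ its *link*.

By the slice theorem, an orbit space $M/H$ is locally $V^K\times\mathrm{Cone}\,\Lambda(V)$, where $K=H_x$ and $V$ is the slice at $x$. So if $M/H$ is a homology manifold, every nonempty link has the homology of a sphere of its own dimension. Links are connected, so this dimension is positive.

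We use the following results.

**(Q1)** [AB, Theorem A] The spaces $\mathbb HP^2/U(1)$ and $\mathbb OP^2/Sp(1)$ are the unit spheres of traceless Hermitian $3\times3$ matrices over $\mathbb C$ and $\mathbb H$, equivariantly for $SU(3)$ and $Sp(3)$ respectively.

**(Q2)** [Wi, Lemma 3.1] If an effective, non-transitive isometric action on a closed positively curved manifold has nontrivial principal isotropy, then its orbit space has a stratum of codimension one.

**(Q3)** [La] Call an orthogonal map a *rotation* if its fixed space has codimension two. If a finite group $\Gamma\subset O(V)$ is generated by rotations, then $S(V)/\Gamma$ is a sphere.

**(Q4)** The quotient of a simply connected manifold by a connected group is simply connected [Br, II.6]. A closed simply connected topological manifold with the homology of a sphere is a sphere (the topological Poincaré conjecture, known in all dimensions).

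**(Q5)** [Dy] Every proper connected subgroup of $F_4$ is conjugate into one of the four subgroups named in §1, or into the principal $SO(3)$.

**(Q6)** [Dy], [Ca, §13.1] A subalgebra $\mathfrak{su}(2)\subset\mathfrak f_4$ is determined up to conjugacy by its index. Those whose centralizer has rank at least two are the following.

| index | 1 | 2 | 3 | 4 | 8 | 10 |
|---|---|---|---|---|---|---|
| centralizer | $\mathfrak{sp}(3)$ | $\mathfrak{so}(6)$ | $\mathfrak{su}(2)^2$, indices 1, 8 | $\mathfrak{su}(3)_2$ | $\mathfrak g_2$ | $\mathfrak{so}(4)$ |

Here $\mathfrak{so}(6)$ and $\mathfrak{so}(4)$ are standard in $\mathfrak{so}(9)$.

**Subalgebras of $\mathfrak{sp}(3)$.** These are read off from six-dimensional symplectic representations. The simple ones of rank at least two are $\mathfrak{su}(3)$, $\mathfrak{sp}(2)$ and $\mathfrak{sp}(3)$. Write $(a_1,a_2,a_3)$ for $\mathrm{diag}(ia_1,ia_2,ia_3)$. The *type* of such a vector is its class up to scale, signs and order. The subalgebras $\mathfrak a\cong\mathfrak{su}(2)$ are as follows, where $s$ is the coordinate on a Cartan subalgebra of $\mathfrak a$.

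**Table A.**

| $\mathfrak a$ | centralizer $\mathfrak z$ | Cartan subalgebra of $\mathfrak a\oplus\mathfrak z$ |
|---|---|---|
| $[2,1^4]$ | $\mathfrak{sp}(2)$ | $(s,u,v)$ |
| $[2^3]$ | $[3^2]$ | $(s+u,s-u,s)$ |
| $[2^2,1^2]$ | $\mathbb R\oplus[2,1^4]$ | $(s+u,s-u,v)$ |
| $[3^2]$ | $[2^3]$ | $(2s+u,2s-u,u)$ |
| $[4,1^2]$ | $[2,1^4]$ | $(3s,s,v)$ |
| $[4,2]$ | $0$ | $(3s,s,s)$ |
| $[6]$ | $0$ | $(5s,3s,s)$ |

In particular, of any two commuting copies of $\mathfrak{su}(2)$, one is $[2,1^4]$ or $[2^3]$.

Finally, we use two elementary observations.

**Charts.** If $H$ fixes $x\in P$, the complement of the polar line of $x$ is equivariantly diffeomorphic to $T_xP$. The charts at the three coordinate points $E_1,E_2,E_3$ cover $P$.

**Paths.** Suppose that a path $x_t$, $0\le t\le1$, has constant isotropy group for $t>0$. Its slice representations for $t>0$ are then isomorphic. Since the set of manifold points is open, the orbit space is a manifold near $x_1$ whenever it is one near $x_0$.

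## 3. An obstruction

Let a connected group $H$, with maximal torus $T$, act isometrically on $M$. Let $0\ne h\in\mathfrak h$, and let $x$ be a zero of the vector field $h$. Let $2n$ be the codimension of the zero set at $x$, and let $2m$ be the codimension of the centralizer of $h$ in $\mathfrak h$. Put
$$\delta(h,x)=n-m .$$
Thus $n$ counts the weights of $T_xM$, and $m$ the roots of $H$, that do not vanish on $h$, both up to sign.

Call $h$ *admissible* if at some zero either $\delta=2$, or $\delta=3$ and $h$ is $H$-conjugate to $-h$. In the second case $h\in[\mathfrak h,\mathfrak h]$.

**Lemma 1.** Let $M$ be closed and positively curved. Suppose that the action is non-transitive with finite kernel, that $M^T\neq\emptyset$, and that $M/H$ is a homology manifold. Then:

(a) $\delta(h,x)\ge2$ for all $h$ and $x$.

(b) If $H_x$ has rank one, then either $\delta(h,x)=2$, or $\delta(h,x)=3$ and $h$ is $H_x$-conjugate to $-h$.

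(c) $\mathfrak t$ is spanned by admissible vectors.

*Proof.* No link is a point, so the principal isotropy is finite by (Q2).

Let $K=H_x$, with slice $V$. If $K$ moves a vector $v\in V^h$, replace $x$ by $\exp(\varepsilon v)$. This preserves $\delta$ and replaces $K$ by a proper subgroup. After finitely many steps $V^h=V^K$. Then $T_xM=\mathfrak h/\mathfrak k\oplus V$ gives
$$2\delta=\dim V'-\dim\mathfrak k+\dim\mathfrak k^h=\dim\Lambda+1+\dim\mathfrak k^h,$$
where $\Lambda=\Lambda(V)$ is nonempty. Since $\dim\Lambda\ge1$ and $h\in\mathfrak k^h$, this proves (a).

In (b) we get $\dim\Lambda=2\delta-2$, and $K$ acts on $S(V')$ with finite isotropy groups. Hence
$$H^i(\Lambda;\mathbb Q)=H_K^i(S(V');\mathbb Q)=H^i(BK;\mathbb Q)\qquad(i\le\dim\Lambda).$$
An invariant quadratic form on $\mathfrak k$ shows that $H^4(BK;\mathbb Q)\neq0$. So $\dim\Lambda\le4$, that is, $\delta\le3$. If $\delta=3$, then $H^2(BK;\mathbb Q)=0$, so $K$ fixes no nonzero vector of $\mathfrak k$. As $K$ has rank one, it conjugates $h$ to $-h$.

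For (c), we show by induction on $\dim K$ that a Cartan subalgebra $\mathfrak s$ of any isotropy group $K$ is spanned by admissible vectors. For rank at most one this follows from (b). For larger rank, let $W=(V^{K^0})^\perp$, on which $\mathfrak k$ acts faithfully.

If $\mathfrak s$ kills a nonzero $v\in W$, apply induction to $K_v$. Otherwise no nonzero vector of $W$ has isotropy of full rank in $K$. Choose weight vectors $v_1,v_2$ with independent weights $\lambda_1,\lambda_2$. Then $\ker\lambda_i$ is a Cartan subalgebra of $K_{v_i}$, and the two kernels span $\mathfrak s$. This completes the induction. Now take $x\in M^T$. ∎

## 4. Linear quotients

Call a representation $V$ of $K$ *good* if its link is empty or a sphere. Then $V/K$ is a Euclidean space and $S(V)/K$ is a sphere. Trivial summands do not affect goodness, and external products of good representations are good. By (Q3), finite subgroups of $SO(3)$ are good on $\mathbb R^3$.

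The following quotient maps are known; see [Ar], [St1], [Ay]. A subscript $0$ denotes the traceless part.

**(L1)** The Hopf maps $v\mapsto(vv^*)_0$ give $\mathbb C^2/U(1)=\mathbb R^3$ and $\mathbb H^2/Sp(1)=\mathbb R^5$, equivariantly for $U(2)$ and $Sp(2)$.

**(L2)** The map $B\mapsto(\det B,(B^TB)_0)$ gives $M_r(\mathbb R)/SO(r)=\mathbb R\oplus\mathrm{Sym}_0(r)$, equivariantly for the right action of $SO(r)$.

**(L3)** Let an $r$-torus act on $\mathbb C^{r+1}$ with any $r$ weights independent. After conjugating some coordinates, the primitive relation among the weights has coefficients $c_i>0$. The map
$$z\mapsto\Big(\prod z_i^{c_i},\ |z_1|^2-|z_0|^2,\ \dots,\ |z_r|^2-|z_0|^2\Big)$$
identifies the quotient with $\mathbb C\oplus\mathbb R^r$.

For bijectivity in (L2), note that $\det(S+tI)$ increases from $0$ to $\infty$ over the range where $S+tI\ge0$. The same argument with diagonal matrices gives (L3).

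These maps are weighted homogeneous, so they induce equivariant identifications of unit sphere quotients. We may therefore test goodness after dividing out a normal subgroup by one of them.

Let $\mathbb C_p$, $p\geq1$, denote the two-dimensional representation of $O(2)$ of weight $p$, and $\mathbb R_-$ the sign representation. Call the elements of $O(2)\setminus SO(2)$ *flips*.

**Lemma 2.** The representations $\mathbb R_-\oplus\mathbb C_p\oplus\mathbb C_q$ and $\mathbb C_p\oplus\mathbb C_q\oplus\mathbb C_r$ of $O(2)$ are good.

*Proof.* In the first case, dividing by $SO(2)$ leaves $\mathbb R_-\oplus\mathbb C\oplus\mathbb R$, on which a flip acts as a rotation.

In the second case we may assume the action is effective. The isotropy groups on $S^5$ are finite. A flip has fixed set of codimension three and reverses the orbit direction, so it acts on a slice as a rotation. A nontrivial $g\in SO(2)$ fixing $x\in S^5$ fixes either two complex coordinate axes or one. If two, it is a rotation. If one, then $x$ is also fixed by a flip, so $g$ is a product of two flips fixing $x$.

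By (Q3), $Y=S^5/O(2)$ is a closed 4-manifold. It is simply connected, being the quotient of the simply connected space $S^5/SO(2)$ by an involution with a fixed point. Also $H^2(Y;\mathbb Q)=H^2(BO(2);\mathbb Q)=0$. So $Y\cong S^4$ by (Q4). ∎

**Lemma 3.** Let $V=V_1\oplus V_2$ with $\dim V_i\ge2$. Suppose that both $A_i=S(V_i)/K$ are contractible, and that the slices in $V$ at all nonzero points of $V_1\cup V_2$ are good. Then $Y=S(V)/K$ is a sphere.

*Proof.* The paths $(v_1,tv_2)$, normalized, show that $Y$ is a closed manifold, say of dimension $d$. The open sets $Y\setminus A_1$ and $Y\setminus A_2$ deformation retract onto $A_2$ and $A_1$. Their intersection is connected, so $Y$ is simply connected. By duality,
$$\tilde H^i(Y)=H^i(Y,A_1)\cong H_{d-i}(Y\setminus A_1)=H_{d-i}(\mathrm{pt}).$$
Apply (Q4). ∎

**Lemma 4.** The following representations $V_1\oplus V_2$ are good. In R3, $C$ is any finite group of scalars of $\mathbb C^2$. The last two columns list the nontrivial slices, up to trivial summands and kernels.

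| | $K$ | $V_1$; $V_2$ | slices along $V_1$ | slices along $V_2$ |
|---|---|---|---|---|
| R1 | $SO(3)$ | $\mathbb R^5$; $\mathbb R^5$ | $(\mathbb Z_2^2,\mathbb R^3)$, $(O(2),\mathbb C_1\oplus2\mathbb C_2)$ | the same |
| R2 | $SO(3)$ | $\mathbb R^3$; $\mathbb R^5$ | $(U(1),\mathbb C^2)$ | $(\mathbb Z_2^2,\mathbb R^3)$, $(O(2),\mathbb R_-\oplus\mathbb C_1\oplus\mathbb C_2)$ |
| R3 | $SU(2)\cdot C$ | $\mathbb R^3$; $\mathbb C^2$ | $(U(1)\cdot C,\mathbb C^2)$ | cyclic rotation groups |
| R4 | $U(2)$ | $\mathbb R^3$; $2\mathbb C^2$ | $(U(1),\mathbb C^2)^2$ | $(U(1),\mathbb C^2)$ |
| R5 | $SO(4)$ | $\mathfrak{so}(4)$; $2\mathbb R^4$ | $(U(1),\mathbb C^2)^2$, R4 | $(U(1),\mathbb C^2)$, $(SO(3),3\mathbb R^3)$ |
| R6 | $U(2)^2$ | $\mathfrak{su}(2)^2$; $M_2(\mathbb C)$ | $(T^3,\mathbb C^4)$, $(SU(2)\cdot T^2,\mathbb R^3\oplus2\mathbb C^2)$ | $(U(1),\mathbb C^2)$, $(T^2,\mathbb C^3)$, $(SO(3),3\mathbb R^3)$ |
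| R7 | $SU(3)$ | $\mathfrak{su}(3)$; $\mathfrak{su}(3)$ | $(T^2,\mathbb C^3)$, $(U(2),2\mathbb R^3\oplus\mathbb C^2)$ | the same |

*Proof.* Each $S(V_i)/K$ is a point, an interval, or a convex set of trace-one Gram matrices.

In R1 the isotropy groups are the stabilizers of symmetric matrices. In the other rows $V_1$ is the adjoint representation, up to trivial summands. So the slice at a point with isotropy $J$ is $\mathfrak j\oplus V_2$, up to trivial summands, and this gives the table. In R6 the action is $B\mapsto gBk^{-1}$. The three slices along $V_2$ occur when $B$ has distinct nonzero singular values, has rank one, and is a multiple of a unitary matrix, respectively.

The finite and $O(2)$ slices are good by (Q3) and Lemma 2. The torus slices are instances of (L3) or products of such. In R3, $C$ acts on $\mathbb C^2/U(1)=\mathbb R^3$ by rotations. The slice $3\mathbb R^3$ is (L2). The two remaining slices, in R6 and R7, reduce to it by (L1), because each $\mathbb C^2$ has its own circle of scalars. Apply Lemma 3 to the rows in order. ∎

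## 5. The Cayley plane modulo $SU(3)$

**Proposition 5.** There is an $SU(3)_1$-equivariant homeomorphism
$$\mathbb OP^2/SU(3)_2\cong S(\mathbb R\oplus\mathfrak{su}(3))=S^8 .$$

*Proof.* We use the model of [Yo, §2.12]. Write $\mathbb O=\mathbb C\oplus\mathbb C^3$, where $uv=-\langle u,v\rangle-\overline{u\times v}$ for $u,v\in\mathbb C^3$. Consider a Hermitian octonion matrix with diagonal entries $\lambda_i$ and off-diagonal entries $x_i$. It corresponds to a pair $(A,B)$, where $A$ is its complex part and the columns of $B$ are the $\mathbb C^3$-parts of the $x_i$. The group $SU(3)_1\cdot SU(3)_2$ acts by
$$(k,g)(A,B)=(gAg^*,kBg^*).$$

The Cayley plane is defined by $\sum\lambda_i=1$, $|x_1|^2=\lambda_2\lambda_3$, $x_2x_3=\lambda_1\bar x_1$, and their cyclic permutations. For diagonal $A$, the product formula makes these equivalent to
$$A\ge0,\qquad \operatorname{tr}A=1,\qquad B^*B=\operatorname{adj}A,\qquad\det B=\det A .$$
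These four conditions are invariant, so they describe the whole plane.

We claim that $BB^*$ separates the $SU(3)_2$-orbits. Its eigenvalues are $\mu=(\lambda_2\lambda_3,\lambda_1\lambda_3,\lambda_1\lambda_2)$, where the $\lambda_i$ are now the eigenvalues of $A$. They determine the elementary symmetric functions of $\lambda$, hence $\lambda$ and $\det B$. So two points with the same $BB^*$ may be assumed, by polar decomposition, to be $(A,B)$ and $(A',B)$ with $A,A'$ isospectral.

- If $A$ has rank three, then $A=(\det B)(B^*B)^{-1}=A'$.
- If $A$ has rank two, then $A$ and $A'$ have the same kernel, the image of $B^*B$. They are conjugate under the $SU(2)$ fixing this line, which fixes $B$.
- If $A$ has rank one, then $B=0$ and $A,A'$ are conjugate.

This proves the claim. The quotient is therefore the set of Hermitian matrices with spectrum $\mu(\lambda)$, where $\lambda$ ranges over the triangle $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$, $\sum\lambda_i=1$.

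The ordered spectra $\mu_1\le\mu_2\le\mu_3$ form a disc. Its boundary consists of the arc $\mu_1=\mu_2$ (two sides of the triangle) and the arc $\mu_2=\mu_3$ (the third side), which meet only at their endpoints. The ordered spectra of Hermitian matrices of norm one form a disc with the same description. A homeomorphism $\phi$ between the discs that matches the arcs gives the required map
$$k\,\mathrm{diag}(\mu)\,k^*\mapsto k\,\mathrm{diag}(\phi(\mu))\,k^*. \qquad ∎$$

## 6. Proof of the theorem for $\mathbb OP^2$

Clearly 2 implies 1. We go through all connected $H\subset F_4$. Lemma 1 shows that condition 1 fails for the unlisted groups, and we prove condition 2 for the listed ones. Put $X=P/H$.

An element $(a,b,c,d)\in\mathfrak{so}(9)$, with $a\ge b\ge c\ge d\ge0$, has the eight weights $\frac12(a\pm b\pm c\pm d)$ on the tangent space $\mathbb R^{16}$. If three of them vanish, then $a=b$ and $c=d$, and moreover $c=0$ or $c=a$. Hence, up to scale and $F_4$-conjugacy,
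$$n\ge4,\qquad n=4\ \text{ for }h=(1,1,0,0)\text{ only},\qquad n=5\ \text{ for }h=(1,1,1,1)\text{ only}.\tag{1}$$

### 6.1. Groups with a simple ideal of rank at least two

Suppose the ideal has index 1. The coroot of one of its long roots then has a zero with $n=4$, and has $m\ge3$. This contradicts Lemma 1(a).

The only simple subalgebra of $\mathfrak{so}(9)$ with rank at least two and index greater than 1 is the adjoint $\mathfrak{su}(3)$. By (Q5), the ideal is therefore this algebra, or $\mathfrak{su}(3)_2$, or one of the two diagonals $k=g$ and $k=\bar g$ in $SU(3)_1\cdot SU(3)_2$.

The complexified complement of $\mathfrak{su}(3)_1\oplus\mathfrak{su}(3)_2$ in $\mathfrak f_4$ is a tensor product of irreducibles of dimensions 3 and 6, plus its dual. So the diagonals have finite centralizer, and in these cases $H$ equals the diagonal.

The diagonal $k=g$ fixes $(I/3,I/3)\in P$ and has index 3. It is therefore conjugate to the adjoint subgroup of $Spin(9)$. This is No. 10, treated in §6.4.

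For the diagonal $k=\bar g$, take $h=\mathrm{diag}(i,-i,0)$. The slice at $(E_3,0)$ consists of the $B$ with zero third column, and $h$ fixes only the entries $B_{12},B_{21}$. So $n=2+4$ and $m=3$. The slice vector with $B_{12}=1$, $B_{21}=2$ and other entries zero has stabilizer exactly $\exp\mathbb Rh$. This contradicts Lemma 1(b).

If the ideal is $\mathfrak{su}(3)_2$, then $H=L\cdot SU(3)_2$ with $L\subset SU(3)_1$, and $X=S^8/L$ by Proposition 5. On this sphere $n=2$ if $h$ has a repeated eigenvalue, and $n=3$ otherwise. Lemma 1 excludes $U(2)$, $SU(3)$, and all circles except $\mathrm{diag}(z,z,z^{-2})$. The remaining nontrivial groups are that circle, $T^2$, $SU(2)$ and $SO(3)$. Their representations on $\mathfrak{su}(3)$ are good, by (L3), (L3), R3 and R2 respectively. This gives Nos. 13–17.

From now on all simple ideals are $\mathfrak{su}(2)$.

### 6.2. Groups with an ideal of index 1

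Here $H=Sp(1)\cdot L$ with $L\subset Sp(3)$, and $X=S(\mathbb R^{14})/L$ by (Q1). Trivial $L$ gives No. 1.

*Suppose $L$ has the normal subgroup $[2,1^4]$.* Together with $Sp(1)$ it forms $Spin(4)\subset Spin(9)$, with connected centralizer $Sp(2)=Spin(5)$. Since $\mathbb R^{14}=\mathbb R\oplus\mathbb R^5\oplus\mathbb H^2$, (L1) gives
$$X=S(\mathbb R\oplus2\mathbb R^5)/L',\qquad L'\subset SO(5).$$
On this sphere $n=2$ if $h$ generates a standard $SO(2)$, and $n=4$ otherwise. Lemma 1(a) excludes the standard $SO(3)$ and all nonabelian $L'$ of rank two. Lemma 1(c) excludes the nonstandard circles.

The remaining groups are $1$, $SO(2)$, $SO(2)^2$, $SU(2)$ and $SO(3)_{\rm irr}$. Their representations are good by (L1) and R1. This gives Nos. 2–6.

*Suppose $L$ has the normal subgroup $[2^3]$.* Together with $Sp(1)$ it forms $SO(4)\subset G_2$. Separating real and imaginary parts gives $\mathbb R^{14}=\mathbb R^5\oplus M_3(\mathbb R)$. By (L2), $X=S(\mathbb R\oplus2\mathbb R^5)/L'$ with $L'\subset SO(3)_{\rm irr}$. By the preceding case, exactly $L'=1$ and $L'=SO(3)_{\rm irr}$ occur. This gives Nos. 11 and 12.

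*In all other cases* $L$ has at most one simple factor, taken from the last five rows of Table A. The nonzero weights of $\mathbb R^{14}$ are $\pm a_i\pm a_j$. So $n=3$ for type $(1,1,1)$, $n=4$ for type $(1,0,0)$, and $n\ge5$ otherwise.

The simple factor contains no vector of either type, and $m\le1$. Hence every admissible vector is a noncentral vector of type $(1,1,1)$. By Table A, such vectors occur only for $[2^2,1^2]$, where they are the multiples of $(1,1,\pm1)$. Lemma 1(c) forces
$$L=\{\mathrm{diag}(a,a,z):a\in Sp(1),\ z\in U(1)\}.$$
This group acts on $\mathbb R^{14}$ by R4 plus a trivial summand. It gives No. 7.

### 6.3. Groups with no ideal of index 1

*Suppose there are at least three simple ideals.* Each then centralizes an $\mathfrak{su}(2)^2$ with no ideal of index 1. By (Q6), each has index 2, since an $\mathfrak{su}(2)^2$ in $\mathfrak g_2$ contains a long root subalgebra. The only such $\mathfrak{su}(2)^2$ in $\mathfrak{so}(6)$ is $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$, and its centralizer there is zero. So $H$ is No. 9.

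*Suppose there are at most two*, with indices $j_i\ge2$ and roots $\alpha_i$. Then $m\le2$, so an admissible $h$ is one of the two vectors in (1). All roots of $F_4$ are integral on these vectors, so the $\alpha_i(h)$ are integers. If $h_z$ is the central part of $h$, then
$$|h|^2=\tfrac12\sum j_i\,\alpha_i(h)^2+|h_z|^2,$$
where $|h|^2=2$ if $n=4$ and $|h|^2=4$ if $n=5$. There are three possibilities.

- If $n=4$ and $m=2$, then $j_1=j_2=2$ and $h_z=0$.
- If $n=4$ and $m=1$, then $h$ lies in one simple ideal, whose index must be 4.
- If $n=5$ and $m=2$, then $h_z=0$ and $j_1+j_2=8$.

The third is impossible by (Q6). An ideal of index 2, 3 or 4 can commute only with ideals of index in $\{1,2,4,10\}$, $\{1,8,9\}$ or $\{2,8\}$ respectively. This also shows that two ideals of index 4 cannot commute.

By Lemma 1(c), $H$ is therefore semisimple, and is either No. 8 or $SO(3)\subset SU(3)_1$. The latter fixes $(E_3,0)$, with tangent representation $4\mathbb R^3$ plus a trivial summand. A nonzero vector in one copy of $\mathbb R^3$ has stabilizer $SO(2)$ and $\delta=3$. This contradicts Lemma 1(b).

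### 6.4. Nos. 8, 9 and 10 give spheres

We first show that $X$ is a manifold.

Groups 8 and 10 lie in $Spin(8)$ and fix $E_1,E_2,E_3$. Each of the three tangent spaces is a sum of two of the three eight-dimensional representations of $Spin(8)$. For No. 10 all three restrict to $\mathfrak{su}(3)$, so each tangent space is R7. For No. 8, where $H\cong SO(4)$, they restrict to $\mathfrak{so}(4)\oplus\mathbb R^2$, $2\mathbb R^4$ and $2\mathbb R^4$. So the tangent spaces are good by (L2) and R5. In both cases the three charts show that $X$ is a manifold.

For No. 9, the tangent space at the point fixed by $Spin(9)$ is $\mathbb R^4\otimes_{\mathbb R}\mathbb H$, with the first two factors of $H$ acting as $SO(4)$. By (L2), dividing by them leaves $\mathbb R\oplus\mathrm{Sym}_0(4)$. Under the third factor this is $\mathbb R\oplus3\mathbb R^3$, which is good by (L2) again.

It remains to consider the polar line $S(\mathbb R^3\oplus\mathbb R^3\oplus\mathbb R^3)$. At $(0,0,v_3)$ the isotropy group is $Spin(3)\cdot Spin(3)\cdot Spin(2)$. Its slice is $\mathbb R^3\oplus\mathbb R^3$ plus a half-spin representation, and this is R6. The normalized paths $(tv_1,tv_2,v_3)$ and their permutations cover the line. So $X$ is a manifold.

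In all three cases let $Z\subset X$ be the quotient of the $Spin(9)$-invariant line $S^8$. It is a quarter of $S^3$, an octant of $S^2$, or a lune in $S^2$, so it is contractible. Moreover $X\setminus Z\cong\mathbb R^{16}/H\cong\mathbb R^d$, where $d=\dim X$. Hence $\tilde H^*(X)=H_c^*(\mathbb R^d)$, and $X\cong S^d$ by (Q4). This completes the proof for $\mathbb OP^2$.

## 7. Proof of the theorem for $\mathbb HP^2$ and $\mathbb CP^2$

### 7.1. Necessity for $\mathbb HP^2$

Every component of the zero set of $h=(a_1,a_2,a_3)$ contains some $E_i$, where the weights are $a_i\pm a_j$, $j\ne i$. Thus $n\geq 2$, and $n=2$ occurs exactly for the types $(1,1,1)$ and $(1,0,0)$. By Lemma 1(a), all vectors of these types in $\mathfrak h$ are central.

So $\mathfrak h$ contains neither $[2,1^4]$ nor $[2^3]$. Nor does it contain $\mathfrak{su}(3)$, since $(1,1,-2)$ would have $n=3$ and $m\ge2$. Hence $H$ is a torus, or has one simple factor from the last five rows of Table A.

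If $H$ is a torus, then $\mathfrak h$ is spanned by vectors of the two types, by Lemma 1(c). Besides the three listed tori, this leaves $\{(a,0,0)\}$ and $\{(a,b,0)\}$. Both violate Lemma 1(b). The first has $\delta=4$ at $E_1$. The second has rank-one isotropy and $\delta=3$ at $[1:1:0]$.

For the factor $[2^2,1^2]$, a nonzero central vector $(u,-u,v)$ must have $uv\ne0$, since otherwise $\mathfrak h$ contains a noncentral vector of one of the two types. So $H$ is $[2^2,1^2]$ or some $H_{p,q}$.

By Table A, the only unlisted group left is $[4,1^2]$ alone. It acts on the invariant line $\mathbb HP^1=S^4$ through $SO(3)_{\rm irr}$. A generic point of this line has isotropy $Q_8$, whose central involution acts as $-1$ on the normal space $\mathbb H$. The link is $S^3/Q_8$, which is not a homology sphere.

### 7.2. Sufficiency for $\mathbb HP^2$

For the three tori and for $[3^2]\cdot U(1)$, apply (Q1), followed by (L3) or R2. The other quotients have dimension 4 or 5. By the next lemma, Poincaré duality and (Q4), it suffices to prove that they are manifolds.

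**Lemma 6.** For every connected $H$, the space $X=\mathbb HP^2/H$ has $H_2(X;\mathbb Z)=0$.

*Proof.* It suffices to show that $H^2(X;\mathbb F_\ell)=0$ for every prime $\ell$. Use these coefficients, and let $\pi:P_H=EH\times_HP\to X$. The Leray spectral sequence gives an exact sequence
$$H^0(X;R^1\pi_*\mathbb F_\ell)\to H^2(X)\xrightarrow{\pi^*}H^2(P_H).$$

A section of $R^1\pi_*\mathbb F_\ell$ is determined by its germs, which are homomorphisms $\chi_x:\pi_0(H_x)\to\mathbb F_\ell$. For fixed $g$, the value $\chi_x(g)$ is locally constant on $P^g$, since locally it is the value of one cohomology class on a continuously varying loop. Every component of $P^g$ contains a point fixed by a maximal torus through $g$, and there $\chi_x(g)=0$. So the section vanishes, and $\pi^*$ is injective.

Now $H^2(P_H)=H^2(BH)$ injects into $H^2(BT)$, because $H/T$ is simply connected. The composite $H^2(X)\to H^2(BT)$ is induced by restriction to a $T$-fixed point, so it is zero. Hence $H^2(X)=0$. ∎

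**The group $[2^2,1^2]$.** This group, $\{\mathrm{diag}(a,a,1)\}$, fixes the three $E_i$. The tangent spaces are $\mathbb H^2$ and, twice, $\mathbb R\oplus\mathbb R^3\oplus\mathbb C^2$. They are good by (L1) and R3.

The groups in the next two cases fix $E_3$ and act on its polar line with cohomogeneity one. By the chart and path observations, we need only check $E_3$ and the two singular orbits on the line.

**The groups $H_{p,q}$.** At $E_3$, dividing by $Sp(1)$ leaves a circle acting on $\mathbb R^5$ with weights $2p,2q$. This is good by (L3).

The line is $S(\mathbb R^2\oplus\mathbb R^3)$, with the circle rotating $\mathbb R^2$ and $Sp(1)$ rotating $\mathbb R^3$. On $S(\mathbb R^2)$ the slice is R3. On $S(\mathbb R^3)$ the isotropy is a maximal torus, with slice weights $2pt$ and $s+(p\pm q)t$. These are pairwise independent, so (L3) applies.

**The group $[4,1^2]\cdot U(1)$.** The link at $E_3$ is $\mathbb P(\mathrm{Sym}^3\mathbb C^2)/SO(3)$. The slices of this action are finite subgroups of $SO(3)$ on $\mathbb R^3$ and, at the weight lines, a circle on $\mathbb C^2$ with nonzero weights. So the link is a closed simply connected 3-manifold, hence $S^3$.

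On the line, $U(1)$ acts by scalars on the normal space $\mathbb H$. At either singular orbit, dividing by it leaves $O(2)$ acting on $\mathbb C_2\oplus\mathbb C_k\oplus\mathbb R_-$ for some $k\geq1$. Lemma 2 applies.

**The groups $[3^2]$, $[4,2]$ and $[6]$.** Here $H\cong SO(3)$. The fixed set of $T=SO(2)$ consists of three points, or of a point and a 2-sphere. Its components correspond to the eigenspaces of $h^2$ on $\mathbb H^3$, so each is preserved by $O(2)$. We consider the possible isotropy groups.

*Isotropy $SO(3)$* occurs only for $[4,2]$, and the slice is R2.

*Isotropy of dimension one.* At an isolated $T$-fixed point the group is $O(2)$, and the slice is six-dimensional without zero weights. Lemma 2 applies. On the 2-sphere the slice is $\mathbb R^2\oplus\mathbb C_p\oplus\mathbb C_q$, with $T$ trivial on $\mathbb R^2$. A flip, if present, preserves the orientation of $P$ and reverses that of the orbit, so it acts on $\mathbb R^2$ as a reflection. Thus (L3) or Lemma 2 applies.

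*Finite isotropy.* Let $1\ne g\in H_x$, and conjugate so that $g\in T$. The component $F$ of $P^g$ through $x$ contains the circle $Tx$, so it is four-dimensional or a 2-sphere. If $\dim F=4$, then $g$ acts on the slice with fixed codimension $4-2=2$, hence as a rotation. This covers all involutions, whose fixed sets are $\mathbb CP^2$ or $S^4\sqcup\mathrm{pt}$.

If $F=S^2$, its two $T$-fixed points are isolated in $P^T$, so they are fixed by $O(2)$. Then $O(2)$ preserves every $T$-orbit in $F$, and some flip $\sigma$ fixes $x$. So $g=\sigma\cdot\sigma g$ is a product of two involutions of $H_x$. Therefore $H_x$ is generated by rotations of the slice, and (Q3) applies.

This completes the proof for $\mathbb HP^2$.

### 7.3. The complex plane

Here $n\le2$, so Lemma 1(a) forces $m=0$ and $n=2$ always. Thus $H$ is a torus in which every nonzero $h$ has distinct eigenvalues, that is, a circle with distinct weights.

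Conversely, the slices of such a circle are $\mathbb C^2$ with nonzero weights, or cyclic rotation groups on $\mathbb R^3$. The quotient is a closed simply connected 3-manifold, hence $S^3$. The theorem is proved. ∎

## References

- [Ar] V. I. Arnold, *Relatives of the quotient of the complex projective plane by complex conjugation*, Proc. Steklov Inst. Math. 224 (1999).
- [AB] M. Atiyah, J. Berndt, *Projective planes, Severi varieties and spheres*, arXiv:math/0206135.
- [AW] M. Atiyah, E. Witten, *M-theory dynamics on a manifold of $G_2$ holonomy*, Adv. Theor. Math. Phys. 6 (2002).
- [Ay] A. Ayzenberg, *Torus action on quaternionic projective plane and related spaces*, arXiv:1903.03460.
- [AG] A. Ayzenberg, D. Gugnin, *On actions of tori and quaternionic tori on products of spheres*, arXiv:2309.05611.
- [Br] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.
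- [Ca] R. Carter, *Finite Groups of Lie Type*, Wiley, 1985.
- [Dy] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Amer. Math. Soc. Transl. (2) 6 (1957).
- [Fi] R. Fintushel, *Circle actions on simply connected 4-manifolds*, Trans. Amer. Math. Soc. 230 (1977).
- [GKW] C. Gorodski, A. Kollross, B. Wilking, *Actions on positively curved manifolds and boundary in the orbit space*, Adv. Math. 441 (2024).
- [HS] M. Hughes, E. Swartz, *Quotients of spheres by linear actions of tori*, arXiv:1205.6387.
- [La] C. Lange, *Characterization of finite groups generated by reflections and rotations*, arXiv:1509.06771.
- [SV] J. Seade, A. Verjovsky, *From quadrics to determinants: Milnor fibres, symmetric spaces and orbit geometry*, arXiv:2612.09194.
- [St1] O. G. Styrt, *On the orbit space of a compact linear Lie group with commutative connected component*, arXiv:1411.5958.
- [St2] O. G. Styrt, *On the orbit space of a three-dimensional compact linear Lie group*, arXiv:1411.7963; see also arXiv:2205.02067.
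- [Wi] B. Wilking, *Positively curved manifolds with symmetry*, Ann. of Math. 163 (2006).
- [Yo] I. Yokota, *Exceptional Lie groups*, arXiv:0902.0431.
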